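\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\bP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\X{{\mathfrak X}}
\def\CH{\mathrm{CH}}
\def\Sp{\mathrm{Sp}}
\def\Pic{\mathrm{Pic}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\s{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\noin}{\noindent}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Concavity of heights and the Hodge index theorem]
{Concavity of heights and the Hodge index theorem on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag variety, or any projective homogeneous variety, over
a number field. We prove that the normalized height of $X$ is a concave
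function of the metrized polarization, for arbitrary semipositive
metrics. It follows that the arithmetic Hodge index theorem in
codimension one holds on a flag variety exactly when the height is
positive. The same method adds an explicit term to the Hodge index
inequality on every smooth projective variety.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Let $X$ be a smooth projective variety of dimension $n$ over a number
field, and $\ov{L}$ an ample line bundle on $X$ with a semipositive
adelic metric. The {\em normalized height} of $X$ is the quotient
\[
\eta(\ov{L})=\frac{\ov{L}^{\,n+1}}{(n+1)\,L^n}
\]
of an arithmetic intersection number by a geometric one. When $X$ is a
curve, the Hodge index theorem of Faltings \cite{Fa} and Hriljac
\cite{Hr} is equivalent to the inequality
\begin{equation}
\label{super}
\eta(\ov{L}+\ov{M})\geq\eta(\ov{L})+\eta(\ov{M}).
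\end{equation}
This form of the theorem was emphasized by Chen \cite{Ch}, who gave it
a probabilistic proof. Since $\eta$ is homogeneous of degree one,
(\ref{super}) says that $\eta$ is concave.

In higher dimensions, the Hodge index theorem in codimension one is due
to Moriwaki \cite{Mo}, and to Yuan and Zhang \cite{YZ} for adelic
metrics. These authors assume that the polarization is arithmetically
ample or nef, so that every subvariety has nonnegative height. The
corresponding convexity statement is the concavity of
$(\ov{L}^{\,n+1})^{1/(n+1)}$ on the nef cone; see Yuan \cite{Y}. The
inequality (\ref{super}) is stronger, and it involves no hypothesis on
the heights of subvarieties. It is a standard property of the
Monge-Amp\`ere energy when $L$ and $M$ are proportional, but in general
it is false, already for the plane blown up at a point.

We prove here that (\ref{super}) holds on all homogeneous varieties,
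for all semipositive metrics (Theorem \ref{concave}). Among smooth
toric varieties, it holds only on the homogeneous ones (Proposition
\ref{toric}). The statement appears to be new even for the invariant
metrics on the line bundles over $G/B$. Their heights are given by a
formula of Kaiser and K\"ohler \cite{KK}, from which the concavity is
not apparent.

Our main application concerns the arithmetic standard conjectures of
Gillet and Soul\'e \cite{GS2}. These were proved for projective spaces
by K\"unnemann \cite{Ku}, for $G(2,N)$ with its standard metric by
Kresch and Tamvakis \cite{KT}, and for cellular varieties after a
sufficiently large rescaling of the metric by K\"unnemann and Maillot
\cite{KM}. We determine exactly which metrics of positive curvature on
a flag variety satisfy the Hodge index conjecture in codimension one:
they are the metrics of positive height (Theorem \ref{flagthm}). This
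is deduced from an inequality valid on every smooth projective variety
(Theorem \ref{hodge}), which replaces the upper bound $0$ of \cite{Mo,
YZ} by an explicit multiple of the height. The method is confined to
codimension one. We do not settle the conjectures of Gillet and Soul\'e
in higher codimension, for flag varieties or otherwise.

The proofs bound a height from below by multiplying small sections, and
estimate the weight of the products by a Kempf-Ness argument. For a
single line bundle, this technique goes back to Cornalba and Harris
\cite{CH}, and in Arakelov theory to Bost \cite{Bo}, Soul\'e \cite{So},
and Zhang \cite{Z3}; see also \cite{EF}. We apply it to the Segre
embedding attached to two different line bundles. The auxiliary
K\"ahler forms in the estimate have no relation to the metrics whose
heights we measure. On a homogeneous variety they can therefore be
taken invariant, however asymmetric the given metrics may be.

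Section \ref{prelims} recalls the facts about heights and small
sections that we need. The estimate for products of weighted bases is
proved in \S \ref{hdg}, and applied to heights and to the Hodge index
inequality in \S \ref{heights}. Flag varieties are treated in \S
\ref{flags}, which ends with the example of $\Sp_4/B$.

\section{Preliminary definitions}
\label{prelims}

\subsection{Adelic line bundles}
\label{adelic}

Let $K$ be a number field and $X$ a smooth, geometrically connected,
projective variety of dimension $n$ over $K$. We use the adelic line
bundles of Zhang \cite{Z2}, with rational coefficients and in additive
notation. The underlying line bundle of $\ov{L}$ is denoted $L$, and
intersection numbers are not divided by $[K:\Q]$. An adelic line bundle
is {\em integrable} if it is a difference of two semipositive ones.

By a {\em polarization} we mean a semipositive $\ov{L}$ with $L$ ample.
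A polarization is {\em nef} if every algebraic point of $X$ has
nonnegative height with respect to it.

Let $\ov{F}$ be the pullback of a hermitian line bundle of degree one
on $\Spec\O_K$. Then
\[
\ov{F}\cdot\ov{L}_1\cdots\ov{L}_n=L_1\cdots L_n
\qquad\text{and}\qquad
\ov{F}^{\,2}\cdot\ov{L}_1\cdots\ov{L}_{n-1}=0.
\]
For $\kappa\in\R$ we write $\ov{L}(\kappa)=\ov{L}+\kappa\ov{F}$; this
is obtained by rescaling the archimedean metrics of $\ov{L}$. For any
polarization we have
\begin{equation}
\label{twist}
\eta(\ov{L}(\kappa))=\eta(\ov{L})+\kappa,
\end{equation}
and $\ov{L}(\kappa)$ is nef when $\kappa$ is large.

\subsection{Small sections}
\label{small}

Suppose that $\ov{L}$ is a polarization and that $L$ is an honest line
bundle. For a nonzero section $s\in H^0(X,mL)$, set
\[
d(s)=d_{\ov{L}}(s)=-\sum_v [K_v:\Q_v]\,\log\|s\|_{v,\sup},
\]
the sum being over all places $v$ of $K$. By the product formula,
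$d(s)$ depends only on the line $Ks$. Since supremum norms are
submultiplicative, we have
\begin{equation}
\label{submult}
d(ss')\geq d(s)+d(s')
\end{equation}
for sections $s$, $s'$ of any two polarizations. Only finitely many
lines $Ks$ have $d(s)$ above a given bound. Hence there are bases of
$H^0(X,mL)$ over $K$ for which the sum of the $d(s_i)$ is as large as
possible. We call such a basis {\em optimal}.

\begin{prop}[Gillet-Soul\'e, Zhang]
\label{HS}
Let $s_1,\ldots,s_N$ be an optimal basis of $H^0(X,mL)$.

\medskip
\noin
{\em (a)} As $m\to\infty$, we have
$\displaystyle\frac{1}{N}\sum_{i=1}^N d(s_i)=m\,\eta(\ov{L})+o(m)$.

\medskip
\noin
{\em (b)} Suppose that $\ov{L}(-\delta)$ is nef for some $\delta>0$.
Then $d(s_i)\geq 0$ for all $i$, provided that $m$ is large.
\end{prop}

Part (a) is the arithmetic Hilbert-Samuel formula \cite{GS1},
\cite[Theorem 1.7]{Z2}, combined with the adelic form of Minkowski's
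second theorem \cite{BV}. Under the hypothesis of (b), Zhang's
arithmetic Nakai-Moishezon theorem and his theorem on successive minima
\cite{Z1, Z2} provide {\em some} basis of sections with $d\geq 0$. If
an optimal basis contained a section with $d(s_i)<0$, we could exchange
it for a member of that basis and increase the sum. This gives (b).

\section{Weighted bases and K\"ahler forms}
\label{hdg}

In this section $X$ is a connected complex projective manifold of
dimension $n$. For a K\"ahler form $\a$ on $X$, let
$\nu_\a=\a^n/\int_X\a^n$ be the associated probability measure.

\subsection{Chow weights}
\label{chow}

Let $u=(u_1,\ldots,u_r)$ be a family of sections of a line bundle $A$
which defines a closed embedding $X\hookrightarrow\bP^{r-1}$. The $u_j$
need not be linearly independent. Assign to $u_j$ a nonnegative integer
{\em weight} $c_j$, and to each monomial in the $u_j$ the sum of the
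weights of its factors.

For large $k$, the monomials of degree $k$ span $H^0(X,kA)$. Let $w(k)$
be the largest total weight of a basis of $H^0(X,kA)$ consisting of
such monomials. Let $\mathcal{F}^p_k$ denote the span of the monomials
of degree $k$ and weight at least $p$. Choosing the basis greedily, we
see that
\begin{equation}
\label{greedy}
w(k)=\sum_{p\geq 1}\dim\mathcal{F}^p_k.
\end{equation}

\begin{prop}[Mumford, Zhang, Donaldson]
\label{KN}
The limit
\[
e(u,c)=\lim_{k\to\infty}\frac{w(k)}{k\,\dim H^0(X,kA)}
\]
exists. If $\omega_u$ is the pullback to $X$ of the Fubini-Study form
on $\bP^{r-1}$, then
\[
e(u,c)\geq\int_X\frac{\sum_j c_j|u_j|^2}{\sum_j|u_j|^2}\;\nu_{\omega_u}.
\]
\end{prop}

We recall where this comes from. By \cite[Proposition 2.11]{Mu}, the
number $(n+1)A^n\,e(u,c)$ is the largest weight of a monomial which
occurs in the Chow form of $X$. Translate $X$ by the diagonal matrix
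with entries $e^{tc_j}$, and divide the logarithm of the Chow norm of
the result by $(n+1)A^n$. This is a convex function of $t$, whose
derivative at $t=0$ is the above integral and whose slope at $+\infty$
is $e(u,c)$; see \cite[\S 1]{Z3} and \cite[\S 5]{D}.

\subsection{Products of weighted bases}
\label{products}

Let $L$ and $M$ be ample line bundles on $X$, and fix K\"ahler forms
$\a\in c_1(L)$ and $\b\in c_1(M)$. Let $c$ and $c'$ be positive
constants such that
\begin{equation}
\label{ratio}
\nu_{\a+\b}\geq c\,\nu_\a
\qquad\text{and}\qquad
\nu_{\a+\b}\geq c'\,\nu_\b .
\end{equation}
The point of the next result is that $m_0$ depends neither on the bases
nor on the weights.

\begin{prop}
\label{prodprop}
For every $\delta>0$ there is an integer $m_0$ with the following
property. Let $m\geq m_0$, let $s_1,\ldots,s_N$ be a basis of
$H^0(X,mL)$, and let $t_1,\ldots,t_{N'}$ be a basis of $H^0(X,mM)$.
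Give these sections arbitrary nonnegative integer weights $a_i$ and
$b_j$, and give $s_it_j$ the weight $a_i+b_j$. Then
\[
e\bigl((s_it_j),(a_i+b_j)\bigr)\geq
\frac{c-\delta}{N}\sum_i a_i+\frac{c'-\delta}{N'}\sum_j b_j.
\]
\end{prop}

\begin{proof}
Equip $L$ and $M$ with hermitian metrics whose first Chern forms are
$\a$ and $\b$. Give $H^0(X,mL)$ the $L^2$ inner product defined by
$\nu_\a$, and $H^0(X,mM)$ the one defined by $\nu_\b$.

We may assume that $a_1\geq\cdots\geq a_N$ and $b_1\geq\cdots\geq
b_{N'}$. Let $(\s_i)$ and $(\tau_j)$ be the orthonormal bases obtained
from $(s_i)$ and $(t_j)$ by the Gram-Schmidt process, with the same
weights. The changes of basis are triangular. A monomial of weight $p$
in either of the families $(s_it_j)$, $(\s_i\tau_j)$ is therefore a
linear combination of monomials of weight at least $p$ in the other.
The two families thus define the same spaces $\mathcal{F}^p_k$, and by
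(\ref{greedy}) they have the same invariant $e$.

For large $m$, the sections $\s_i$ and $\tau_j$ define projective
embeddings. Let $m\a_m$ and $m\b_m$ be the pullbacks of the
Fubini-Study forms. The family $(\s_i\tau_j)$ defines the associated
Segre embedding, whose Fubini-Study form is $m(\a_m+\b_m)$. Proposition
\ref{KN} now gives
\begin{equation}
\label{pq}
e\geq\sum_i a_i\,p_i+\sum_j b_j\,q_j,
\end{equation}
where
\[
p_i=\int_X\frac{|\s_i|^2}{\sum_l|\s_l|^2}\,\nu_{\a_m+\b_m}
\qquad\text{and}\qquad
q_j=\int_X\frac{|\tau_j|^2}{\sum_l|\tau_l|^2}\,\nu_{\a_m+\b_m}.
\]

The function $\sum_l|\s_l|^2$ and the form $\a_m$ do not depend on the
choice of orthonormal basis. By the asymptotic expansion of the Bergman
kernel \cite{Ti, Ze}, we have
\[
\frac{1}{N}\sum_l|\s_l|^2\to 1
\qquad\text{and}\qquad
\a_m\to\a
\]
uniformly on $X$ as $m\to\infty$. The same holds for the $\tau_l$ and
$\b_m$. Hence the density of $\nu_{\a_m+\b_m}$ with respect to
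$\nu_{\a+\b}$ tends uniformly to $1$. It follows from (\ref{ratio})
that there is an $m_0$, independent of the bases, such that
\[
p_i\geq\frac{c-\delta}{N}\int_X|\s_i|^2\,\nu_\a=\frac{c-\delta}{N}
\]
for all $i$ whenever $m\geq m_0$. In the same way $q_j\geq
(c'-\delta)/N'$. As the weights are nonnegative, the result follows
from (\ref{pq}).
\end{proof}

\section{Inequalities for heights}
\label{heights}

We return to the notation of \S \ref{prelims}, and fix an embedding of
$K$ in $\C$. All K\"ahler forms in this section live on the
corresponding manifold $X(\C)$.

\subsection{The height of a sum}
\label{sum}

\begin{thm}
\label{mainthm}
Let $\ov{L}$ and $\ov{M}$ be nef polarizations of $X$. Let $\a\in
c_1(L)$ and $\b\in c_1(M)$ be any K\"ahler forms, and let $c,c'$
satisfy {\em (\ref{ratio})}. Then
\[
\eta(\ov{L}+\ov{M})\geq c\,\eta(\ov{L})+c'\,\eta(\ov{M}).
\]
\end{thm}

\begin{proof}
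By homogeneity we may assume that $L$ and $M$ are honest line bundles.
Fix $\delta>0$, and measure sections using the metrics of
$\ov{L}(\delta)$ and $\ov{M}(\delta)$. For large $m$, choose optimal
bases $(s_i)$ of $H^0(X,mL)$ and $(t_j)$ of $H^0(X,mM)$, and set
\[
a_i=\lfloor d(s_i)\rfloor,\qquad b_j=\lfloor d(t_j)\rfloor .
\]
By Proposition \ref{HS} and (\ref{twist}), these weights are
nonnegative, and their averages are
\[
m\,(\eta(\ov{L})+\delta)+o(m)
\qquad\text{and}\qquad
m\,(\eta(\ov{M})+\delta)+o(m).
\]

Keep $m$ fixed and let $k$ be large. The monomials in the $s_it_j$ are
defined over $K$. So there is a $K$-basis of $H^0(X,km(L+M))$ which
consists of such monomials and has total weight $w(k)$. By
(\ref{submult}), the value of $d$ on each monomial is at least its
weight. The sum of the values of $d$ on an optimal basis is therefore
at least $w(k)$. Letting $k\to\infty$ and applying Proposition
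\ref{HS}(a) to $\ov{L}(\delta)+\ov{M}(\delta)$, we obtain
\[
m\,\bigl(\eta(\ov{L}+\ov{M})+2\delta\bigr)\geq
e\bigl((s_it_j),(a_i+b_j)\bigr).
\]
We bound the right hand side by Proposition \ref{prodprop}, divide by
$m$, and let $m\to\infty$. The result is
\[
\eta(\ov{L}+\ov{M})+2\delta\geq
(c-\delta)(\eta(\ov{L})+\delta)+(c'-\delta)(\eta(\ov{M})+\delta).
\]
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Concavity}
\label{conc}

We call $X$ {\em homogeneous} if the group of automorphisms of $X(\C)$
acts transitively. According to \cite{BR}, the manifold $X(\C)$ is then
the product of a flag variety and an abelian variety. In particular, it
carries a transitive action of a compact connected group $U$ of
automorphisms.

\begin{thm}
\label{concave}
Let $\ov{L}$ and $\ov{M}$ be polarizations of $X$, not necessarily nef.
Suppose that there are K\"ahler forms $\a\in c_1(L)$ and $\b\in c_1(M)$
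such that $\a^n$, $\b^n$, and $(\a+\b)^n$ are constant multiples of one
another. Then
\[
\eta(\ov{L}+\ov{M})\geq\eta(\ov{L})+\eta(\ov{M}).
\]
In particular, if $X$ is homogeneous, then $\eta$ is a concave function
on the cone of all polarizations of $X$.
\end{thm}

\begin{proof}
The hypothesis says that (\ref{ratio}) holds with $c=c'=1$. Apply
Theorem \ref{mainthm} to $\ov{L}(\kappa)$ and $\ov{M}(\kappa)$, where
$\kappa$ is so large that both are nef. By (\ref{twist}), the terms
involving $\kappa$ cancel.

If $X$ is homogeneous, we obtain $U$-invariant K\"ahler forms $\a$ and
$\b$ by averaging over $U$. Any two $U$-invariant volume forms are
proportional.
\end{proof}

\begin{example}
\label{prodex}
The hypothesis of Theorem \ref{concave} also holds in the following
cases.

\medskip
(a) The variety $X$ is a product $X_1\times\cdots\times X_r$, and $L$
and $M$ are positive combinations of the pullbacks of fixed ample
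bundles $H_i$ on the factors $X_i$. The metrics on $L$ and $M$ need not
respect the product structure.

\medskip
(b) The manifold $X(\C)$ is a quotient of a bounded symmetric domain,
and $c_1(L)$ and $c_1(M)$ contain invariant K\"ahler forms.

\medskip
\noin
In case (a), suppose that we do use product metrics. Expanding the
intersection numbers gives $\eta(\sum a_i\ov{H}_i)=\sum
a_i\,\eta(\ov{H}_i)$, so that equality holds in (\ref{super}).
\end{example}

\subsection{The Hodge index inequality}
\label{hii}

Assume that $n\geq 2$. If $\omega$ is a K\"ahler form and $\gamma$ is a
real $(1,1)$-form, we let $|\gamma|^2$ denote the sum of the squares of
the eigenvalues of $\gamma$ with respect to $\omega$.

\begin{thm}
\label{hodge}
Let $\ov{L}$ be a nef polarization of $X$, and $\ov{M}$ an integrable
adelic line bundle with $L^{n-1}M=0$. Let $\omega\in c_1(L)$ be any
K\"ahler form, and $\gamma\in c_1(M)$ the $\omega$-harmonic
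representative. Then
\[
\ov{L}^{\,n-1}\ov{M}^{\,2}\leq
-\frac{\ov{L}^{\,n+1}}{n(n+1)}\;\min_{X(\C)}|\gamma|^2 .
\]
\end{thm}

\begin{proof}
Suppose first that $\ov{L}+t\ov{M}$ is a nef polarization for all
rational $t$ near zero. Set
\[
V(t)=(L+tM)^n,\qquad \eta(t)=\eta(\ov{L}+t\ov{M}).
\]
Let $\mu_0$ be the minimum of $|\gamma|^2$, and $\mu$ its mean with
respect to $\nu_\omega$. The harmonic form $\omega^{n-1}\wedge\gamma$
has integral zero, so it vanishes identically. Therefore
\begin{equation}
\label{expand}
(\omega+t\gamma)^n=
\Bigl(1-\frac{t^2}{2}|\gamma|^2+O(t^3)\Bigr)\,\omega^n .
\end{equation}
In particular $V'(0)=0$ and $V''(0)=-\mu V(0)$. Differentiating the
quotient which defines $\eta(t)$, we find that
\begin{equation}
\label{second}
\eta''(0)=\frac{n\,\ov{L}^{\,n-1}\ov{M}^{\,2}}{L^n}+\mu\,\eta(0).
\end{equation}

We apply Theorem \ref{mainthm} to $\ov{L}+t\ov{M}$ and
$\ov{L}-t\ov{M}$, with $\a=\omega+t\gamma$ and $\b=\omega-t\gamma$.
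Here $\nu_{\a+\b}=\nu_\omega$, and by (\ref{expand}) we may take
\[
c=c'=1+\frac{t^2}{2}(\mu_0-\mu)+O(t^3).
\]
The theorem gives $2\eta(0)\geq c\,(\eta(t)+\eta(-t))$. The terms of
order $t^2$ show that
\[
\eta''(0)+(\mu_0-\mu)\,\eta(0)\leq 0 .
\]
Together with (\ref{second}), this is the required inequality.

In general, write $\ov{M}=\ov{M}_1-\ov{M}_2$, where $\ov{M}_1$ and
$\ov{M}_2$ are nef polarizations. For rational $\epsilon>0$, set
\[
\ov{L}_\epsilon=\ov{L}+\epsilon(\ov{M}_1+\ov{M}_2),
\qquad
\ov{M}_\epsilon=\ov{M}-
\frac{L_\epsilon^{n-1}M}{L_\epsilon^n}\,\ov{L}_\epsilon .
\]
Then $L_\epsilon^{n-1}M_\epsilon=0$, and
$\ov{L}_\epsilon+t\ov{M}_\epsilon$ is a nef polarization for small $t$.
The first case applies to this pair, with the K\"ahler form
$\omega+\epsilon\,\omega'$, where $\omega'\in c_1(M_1+M_2)$ is a fixed
K\"ahler form. Intersection numbers and harmonic representatives vary
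continuously with $\epsilon$, so we conclude by letting $\epsilon\to
0$.
\end{proof}

On a homogeneous variety, the hypothesis that $\ov{L}$ is nef can be
removed.

\begin{cor}
\label{homhodge}
Let $X$ be homogeneous, $\ov{L}$ any polarization, and $\ov{M}$ an
integrable adelic line bundle with $L^{n-1}M=0$. Then
\begin{equation}
\label{sharp}
\ov{L}^{\,n-1}\ov{M}^{\,2}\leq
(n-1)\,\eta(\ov{L})\;L^{n-2}M^2 .
\end{equation}
\end{cor}

\begin{proof}
Replacing $\ov{L}$ by $\ov{L}(\kappa)$ adds $(n-1)\kappa\,L^{n-2}M^2$
to both sides, so we may assume that $\ov{L}$ is nef. Choose $\omega$
to be $U$-invariant. Then $\gamma$ is $U$-invariant as well, and hence
$|\gamma|^2$ is constant. Integrating (\ref{expand}) gives
\[
|\gamma|^2=-n(n-1)\,L^{n-2}M^2/L^n,
\]
and the claim follows from Theorem \ref{hodge}.
\end{proof}

Example \ref{prodex} shows that equality holds in (\ref{sharp}) on
$\bP^1\times\bP^{n-1}$, when $\ov{L}$ and $\ov{M}$ are combinations of
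the two hyperplane bundles with their Fubini-Study metrics. The
constants in Theorem \ref{hodge} and Corollary \ref{homhodge} are thus
best possible in every dimension.

\subsection{Toric varieties}
\label{torsec}

The next result shows that some hypothesis on $X$ is needed in Theorem
\ref{concave}.

\begin{prop}
\label{toric}
Let $X$ be a smooth projective split toric variety over $\Q$. The
inequality {\em (\ref{super})} holds for all polarizations of $X$ if
and only if $X$ is a product of projective spaces.
\end{prop}

\begin{proof}
One direction is a case of Theorem \ref{concave}. For the other, let
$D$ be an ample toric divisor, $\Delta_D$ its polytope, and $b(D)$ the
barycenter of $\Delta_D$. Fix a linear form $\ell$ on the ambient space
of $\Delta_D$. Give $\O(D)$ the canonical metrics at the finite places,
and at infinity the toric metric with roof function $\ell$. The latter
is the pullback of the canonical metric under a real point of the torus
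which depends only on $\ell$. We obtain a polarization $\ov{D}_\ell$,
which is additive in $D$.

By the formula for toric heights \cite[Chapter 5]{BPS}, the height
$\ov{D}_\ell^{\,n+1}$ equals $(n+1)!\int_{\Delta_D}\ell$. Hence
$\eta(\ov{D}_\ell)=\ell(b(D))$. If (\ref{super}) holds for both $\ell$
and $-\ell$, for every $\ell$, then $b(D)$ is a linear function of $D$.
McDuff and Tolman \cite{MT} proved that the only smooth polytopes whose
barycenter depends linearly on the support numbers are the products of
simplices, that is, the polytopes of products of projective spaces.
\end{proof}

For instance, the plane blown up at a point has the polytopes defined
by $x,y\geq 0$ and $a\leq x+y\leq b$. The mean of $x+y$ on such a
polytope is
\[
\frac{2}{3}\Bigl(a+b-\frac{ab}{a+b}\Bigr),
\]
which is not linear in $(a,b)$.

\section{Arithmetic flag varieties}
\label{flags}

\subsection{The Hodge index theorem for metrics of positive height}
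\label{poshgt}

Let $G$ be a split semisimple group and $P$ a parabolic subgroup. Let
$\X$ be the Chevalley scheme $G/P$ over $\O_K$, of relative dimension
$n\geq 2$, with generic fiber $X$. As in \cite{GS2}, we let
$\wh{\CH}^1(\X)_\R$ be the space of arithmetic divisors with real
coefficients, modulo the real span of the principal ones.

\begin{thm}
\label{flagthm}
Let $\ov{L}$ be a hermitian line bundle on $\X$ whose first Chern form
is positive. The following conditions are equivalent.

\medskip
\noin
{\em (a)} The height $\ov{L}^{\,n+1}$ is positive.

\medskip
\noin
{\em (b)} Every nonzero $x\in\wh{\CH}^1(\X)_\R$ with
$\ov{L}^{\,n}x=0$ satisfies $\ov{L}^{\,n-1}x^2<0$.
\end{thm}

\begin{proof}
The bundle $L$ is ample on $X$, and therefore on every fiber of $\X$.
So $\ov{L}$ is a polarization. Set $h=\ov{L}^{\,n+1}$. The nonzero
class $x=\ov{L}-(h/L^n)\,\ov{F}$ satisfies $\ov{L}^{\,n}x=0$ and
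$\ov{L}^{\,n-1}x^2=-h$. Thus (b) implies (a).

Suppose that $h>0$ and $\ov{L}^{\,n}x=0$. Write $x=x_0+t\ov{L}$, where
$t\in\R$ and the image $M$ of $x_0$ in $\Pic(X)_\R$ satisfies
$L^{n-1}M=0$. Then $\ov{L}^{\,n}x_0=-th$, and hence
\[
\ov{L}^{\,n-1}x^2=\ov{L}^{\,n-1}x_0^2-t^2h .
\]
The class $x_0$ is a real combination of hermitian line bundles, and
the condition $L^{n-1}M=0$ is defined over $\Q$. By continuity,
(\ref{sharp}) applies to $x_0$, and gives
\[
\ov{L}^{\,n-1}x^2\leq(n-1)\,\eta(\ov{L})\,L^{n-2}M^2-t^2h .
\]
By the geometric Hodge index theorem, the right hand side is negative
unless $t=0$ and $M=0$.

In the remaining case, $x$ is represented by a pair $(0,f)$, where $f$
is a smooth real function on $\X(\C)$. Indeed, the fibers of $\X$ are
integral and the class group of $K$ is finite. The number
$\ov{L}^{\,n-1}x^2$ is then a positive multiple of
\[
-\int_{\X(\C)}df\wedge d^cf\wedge c_1(\ov{L})^{n-1}.
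\]
This is negative unless $f$ is locally constant. In that case, $x$ is a
multiple of $\ov{F}$ by Dirichlet's unit theorem, and the condition
$\ov{L}^{\,n}x=0$ forces $x=0$.
\end{proof}

Condition (a) is strictly weaker than the hypotheses of \cite{Mo, YZ}.
For example, let $\ov{L}$ carry the invariant metric of \S \ref{hgts}
below, so that the base point of $\X$ has height zero and
$\eta(\ov{L})>0$. For $0<\kappa<\eta(\ov{L})$, the bundle
$\ov{L}(-\kappa)$ satisfies (a) but is not nef.

\subsection{Heights for the invariant metrics}
\label{hgts}

Take $K=\Q$, let $G$ be simply connected, and let $\X=G/B$. Each weight
$\l$ defines a line bundle $L_\l$ on $\X$. We give it the metric which
is invariant under the standard compact form of $G$, and for which a
generator of the fiber at the base point has norm one. Then
$\ov{L}_{\l+\l'}=\ov{L}_\l+\ov{L}_{\l'}$, and $\ov{L}_\l$ is a
polarization when $\l$ is regular dominant. The fundamental weight
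$\varpi_i$ defines in the same way a polarization of the quotient
$G/P_i$ by the corresponding maximal parabolic subgroup. Let $\eta_i$
be its normalized height.

\begin{cor}
\label{weights}
The function $\l\mapsto\eta(\ov{L}_\l)$ is concave on the open dominant
chamber. For $\l=\sum_i\l_i\varpi_i$ in this chamber, we have
\[
\eta(\ov{L}_\l)\geq\sum_i\l_i\,\eta_i .
\]
\end{cor}

\begin{proof}
The first assertion is a case of Theorem \ref{concave}. Fix a regular
dominant weight $\rho$ and an index $i$. Let $p=\dim G/P_i$, and let
$f$ be the degree of $L_\rho$ on the fibers of $G/B\to G/P_i$. Write
$d_i$ and $h_i$ for the degree and the height of $G/P_i$. The
projection formula gives
\begin{align*}
(L_{\varpi_i}+\epsilon L_\rho)^n
&=\binom{n}{p}\,d_i\,f\,\epsilon^{n-p}+O(\epsilon^{n-p+1}),\\
(\ov{L}_{\varpi_i}+\epsilon\ov{L}_\rho)^{n+1}
&=\binom{n+1}{p+1}\,h_i\,f\,\epsilon^{n-p}+O(\epsilon^{n-p+1}).
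\end{align*}
Hence $\eta(\ov{L}_{\varpi_i+\epsilon\rho})$ tends to
$h_i/((p+1)d_i)=\eta_i$ as $\epsilon\to 0$. Now apply (\ref{super}) to
the weights $\l_i(\varpi_i+\epsilon\rho)$, and let $\epsilon\to 0$.
\end{proof}

\subsection{An example: $\Sp_4/B$}
\label{examp}

Let $E_1\subset E_2$ be the tautological isotropic flag over $\Sp_4/B$,
with the induced metrics. Set $\wh{x}_1=-\wh{c}_1(\ov{E_2/E_1})$ and
$\wh{x}_2=-\wh{c}_1(\ov{E}_1)$. Tamvakis \cite{Ta} computed that the
arithmetic degrees of the monomials
\[
\wh{x}_1^5,\quad \wh{x}_1^4\wh{x}_2,\quad \wh{x}_1^3\wh{x}_2^2,\quad
\wh{x}_1^2\wh{x}_2^3,\quad \wh{x}_1\wh{x}_2^4,\quad \wh{x}_2^5
\]
are $1/12$ times $10$, $-8$, $-16$, $6$, $26$, and $0$, respectively.
For $a,b>0$, let $\ov{L}=a\,\ov{E}_1^*+b\det\ov{E}_2^*$, and put
$s=a+b$. Then $\wh{c}_1(\ov{L})=b\,\wh{x}_1+s\,\wh{x}_2$, and we obtain
\[
L^4=4ab\,s(s+b),
\qquad
\ov{L}^{\,5}=\frac{5}{6}\,ab\,(13s^3+19s^2b+3sb^2-b^3).
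\]
It follows that
\[
\eta(\ov{L})=\frac{1}{24}
\Bigl(15s+4b-\frac{b^2}{s}-\frac{2s^2}{s+b}\Bigr).
\]
This function is concave, since $b^2/s$ and $s^2/(s+b)$ are convex. It
may also be written as
\[
\eta(\ov{L})=\frac{13}{24}\,a+\frac{17}{24}\,b+
\frac{ab\,(2a+3b)}{24\,(a+b)(a+2b)} .
\]
The coefficients $13/24$ and $17/24$ are the normalized heights of
$\bP^3$ and of the Lagrangian Grassmannian of $\Sp_4$. The last term is
the difference between the two sides of the inequality in Corollary
\ref{weights}.

\end{document}
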